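\documentclass{amsart}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amssymb,amsmath}

\newenvironment{biology}[1]{\par\vskip 10pt\noindent\textbf{Biological interpretation#1.} \itshape}{\par\vskip 10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hX}{\widehat{\mathbf{X}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
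\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{Environmental stochasticity selects for faster dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a habitat that varies in space but not in time, the slower of two otherwise identical dispersers wins. Ecologists have long expected the opposite when patches are alike on average but fluctuate unpredictably. We establish this for the patch model of Evans, Ralph, Schreiber and Sen with competition added. The vector of patch abundances of a type with dispersal rate $\delta_k$ solves
\[
d\bX^{(k)}_t=\diag(\bX^{(k)}_t)\big((\mu-f(\bU_t))\,dt+d\bE_t\big)+\delta_kQ\bX^{(k)}_t\,dt,
\]
where $\bU$ is the sum of the abundances of all types, $f$ describes crowding within patches, and $\bE$ is a nondegenerate Brownian motion with correlated coordinates. Suppose that the landscape is statistically homogeneous, as are fully connected networks, circles, tori and multi-scale archipelagos of identical patches. We prove that for general increasing $f$, every noise intensity and every $\delta>0$, among any number of types with rates close to $\delta$ the fastest almost surely excludes all others, from all initial conditions. Thus no positive, finite dispersal rate is evolutionarily stable. The exclusion persists under small differences in patch quality and small costs of dispersal. For Gompertz density dependence we prove that every faster mutant invades, however far its rate is from that of the resident. Both results come from an inequality that holds on every landscape and for every realization of the noise: the reproductive value is a monotone decreasing operator of the abundance vector.
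\end{abstract}

\maketitle

\section{Introduction}

Undirected movement carries more individuals out of crowded places than into them. Whether this pays depends on why those places are crowded. If they are permanently better, movement is a loss. \citet{hastings-83} showed that in a constant, spatially heterogeneous habitat a mutant invades only if it diffuses more slowly than the resident, and \citet{dockery-98} proved that the slower of two types excludes the faster. \citet{kirkland-06} obtained the analogous result for patchy landscapes, and \citet{cantrell-lam-21} proved that the slowest of any number of types wins when their rates are close. These theorems rest on the reduction principle, which says that the principal eigenvalue of a growth and dispersal operator decreases with the dispersal rate \citep{altenberg-12}.

If crowded places have merely been lucky, movement should be a gain. This second half of the theory is older than the first \citep{gadgil-71} and is widely accepted \citep{levin-84,cohen-levin-91,mcpeek-holt-92,parvinen-23}. Its support, however, comes largely from simulations, from approximations, and from models with infinitely many patches joined through a common pool of migrants. Temporal variation alone does not guarantee it: in periodic environments the slower type may win, the faster type may win, or the two may coexist \citep{hutson-01}.

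\citet{evans-13} introduced a linear stochastic differential equation for $n$ patches in which to study such questions. They showed that the stochastic growth rate $\chi(\delta)$ increases with the dispersal rate $\delta$ for two identical, uncorrelated patches, and they expanded $\chi(\delta)$ for large $\delta$ on more general landscapes. From the expansion they inferred selection for faster dispersal when density dependence is weak, and they asked for an analysis that includes density dependence. For the same linear equation on $\Z^d$, \citet{junk-20} proved that $\chi$ is nondecreasing for all $\delta$, by viewing extra dispersal as random translations of the environment. \citet{hening-18} showed that the sign of $\chi$ decides the persistence of a single density-dependent population, and they proposed a stochastic version of Hastings' theory as a goal. Competition between types has been analyzed in the limit of infinitely fast movement \citep{schreiber-12,evans-15}.

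With finite dispersal rates and density dependence of arbitrary strength, the success of a mutant is not determined by $\chi$. The mutant's environment includes the crowding caused by the resident. That crowding is correlated in time, is driven by the same noise as the mutant, and has no explicit stationary law. A translation of the mutant changes its position relative to the resident, so the invariance used in the linear case is lost. We address the following questions:
\begin{itemize}
\item How does the reproductive value of an individual depend on the spatial distribution of its competitors?
\item Does environmental stochasticity favor faster dispersal at every dispersal rate and every strength of density dependence?
\item Does a favored type eliminate its competitors?
\item Are large increases in the dispersal rate favored as well as small ones?
\end{itemize}

Section~\ref{S:model} describes the model and the symmetry we require. Section~\ref{S:value} answers the first question with a monotonicity theorem that needs no symmetry, and deduces that moving individuals between statistically equivalent patches never lowers their expected reproductive value. Section~\ref{S:exclusion} contains the main result, that the fastest of any collection of types with nearby rates excludes the others. Section~\ref{S:gompertz} treats mutations of arbitrary size under Gompertz density dependence. Section~\ref{S:discussion} discusses what remains open. The proofs of the three theorems are in the Appendices.

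\section{The Model}\label{S:model}

There are $n\ge2$ patches. We write $|x|=\sum_i|x_i|$, $\|\cdot\|$ for the associated matrix norm, $\ip{\cdot}{\cdot}$ for the Euclidean inner product, $\bone$ for the vector of ones, and $\Delta$ for the probability simplex in $\R^n$. Products, quotients and logarithms of vectors are taken entry by entry. A \emph{dispersal matrix} has nonnegative off-diagonal entries and zero row sums; its $(i,j)$ entry is the per-capita rate of movement from $i$ to $j$.

The abundances of a single type solve
\begin{equation}\label{eq:single}
d\bX_t=\diag(\bX_t)\big((\mu-f(\bX_t))\,dt+d\bE_t\big)+D^T\bX_t\,dt .
\end{equation}
Here $\mu\in\R^n$, $D$ is a dispersal matrix, $f(x)=(f_1(x_1),\dots,f_n(x_n))^T$, and $\bE$ is a driftless Brownian motion with covariance matrix $\Sigma=(\sigma_{ij})$ and filtration $(\F_t)$. We call $(\mu,f,\Sigma,D)$ a \emph{landscape}. \textbf{Throughout, $D$ is irreducible and $\Sigma$ is nonsingular.} When $f=0$, equation \eqref{eq:single} is the model of \citet{evans-13}. They proved that in this case $t^{-1}\log|\bX_t|$ converges almost surely to a constant $\chi(\mu,D)$ for every nonzero, nonnegative initial state.

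We consider two forms of density dependence.
\begin{itemize}
\item[(C)] Each $f_i$ is continuously differentiable and nondecreasing on $[0,\infty)$, with $f_i(0)=0$ and $\sup f_i>\mu_i$.
\item[(G)] $f_i(u)=\kappa\log u$ for all $i$, where $\kappa>0$.
\end{itemize}
Condition (C) covers logistic competition and sufficiently strong saturating competition. Condition (G) gives the Gompertz model, which is commonly fitted to population time series \citep{dennis-06}.

A \emph{community} consists of types $k=1,\dots,N$ with growth vectors $\mu^{(k)}$ and dispersal matrices $D_k$, all exposed to the same noise:
\begin{equation}\label{eq:community}
d\bX^{(k)}_t=\diag(\bX^{(k)}_t)\big((\mu^{(k)}-f(\bU_t))\,dt+d\bE_t\big)+D_k^T\bX^{(k)}_t\,dt,
\qquad \bU_t=\sum_{k\in\mathcal C}\bX^{(k)}_t .
\end{equation}
Initial abundances are nonnegative, and $\mathcal C$ is a nonempty set of \emph{common} types. Full competition corresponds to $\mathcal C=\{1,\dots,N\}$. A type outside $\mathcal C$ is a rare mutant, which suffers from crowding without adding to it.

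A \emph{symmetry} of the landscape is a permutation $g$ of the patches such that
\[
\mu_{g(i)}=\mu_i,\qquad f_{g(i)}=f_i,\qquad \sigma_{g(i)g(j)}=\sigma_{ij},\qquad D_{g(i)g(j)}=D_{ij}\qquad\text{for all }i,j.
\]
Let $P_g$ be the matrix with $P_ge_i=e_{g(i)}$, where $e_1,\dots,e_n$ is the standard basis. An \emph{exchange matrix} for the landscape is a matrix
\begin{equation}\label{eq:exchange}
Q=\sum_g q_g(P_g-I),\qquad q_g=q_{g^{-1}}\ge0,\qquad \bar q:=\sum_gq_g>0,
\end{equation}
where $g$ ranges over the symmetries other than the identity. It is a symmetric dispersal matrix, and it describes unbiased movement between statistically equivalent patches.

\begin{example}[Homogeneous landscapes]\label{ex:group}
Label the patches by a finite group $G$, and let $\mu_i$ and $f_i$ be the same in all patches. Let $Q_{gh}=q(gh^{-1})$ be an irreducible, symmetric dispersal matrix and let $\Sigma_{gh}=s(gh^{-1})$, where $q$ and $s$ are constant on conjugacy classes. The last condition is automatic if $G$ is Abelian. Put $D=\delta Q$ with $\delta>0$. Left multiplication by any $u\in G$ is a symmetry, and $Q=\sum_{u\ne\mathrm{id}}q(u)(P_u-I)$. Hence $Q$ is an exchange matrix for every $\delta$. We call these landscapes \emph{homogeneous}. They are the landscapes of \citet[Section~5]{evans-13} with constant $\mu$. They include fully connected networks, circles and tori with any symmetric dispersal kernel, and hierarchies of patches within islands.
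\end{example}

The symmetries need not act transitively. For instance, a landscape may contain several kinds of habitat, with $Q$ moving individuals only among patches of the same kind.

\section{Reproductive value and the benefit of moving}\label{S:value}

\subsection{A monotonicity principle}
Let $\bX$ solve \eqref{eq:single} with $\bX_0=x\in(0,\infty)^n$. Individuals carrying a neutral marker have abundances $\bZ_t$ that solve the linear equation
\begin{equation}\label{eq:marker}
d\bZ_t=\diag(\bZ_t)\big((\mu-f(\bX_t))\,dt+d\bE_t\big)+D^T\bZ_t\,dt .
\end{equation}
Let $M_{s,t}$ be its \emph{propagator}, so that $\bZ_t=M_{s,t}\bZ_s$. In particular $\bX_t=M_{s,t}\bX_s$. The \emph{reproductive value} with horizon $T$ is the random vector
\[
\bV_T(x):=\frac{M_{0,T}^T\bone}{|\bX_T|}.
\]
If $0\le a\le x$, then $\ip{a}{\bV_T(x)}$ is the fraction of the population at time $T$ that descends from the subpopulation $a$. Thus $\ip{x}{\bV_T(x)}=1$.

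Adding individuals to $x$ lowers every entry of $\bV_T(x)$. Dispersal, however, rearranges individuals, so we need to compare states neither of which dominates the other. The following theorem does this. It is proved in Appendix~\ref{apx:monotone}, where we also explain how the equations are solved for a fixed noise path. Put
\[
\Theta(R):=\frac{(R-1)^2}{R+1},\qquad R\ge0.
\]

\begin{theorem}\label{thm:monotone}
Suppose that the $f_i$ are nonnegative, nondecreasing and continuously differentiable on $[0,\infty)$, or that \textup{(G)} holds. For every continuous noise path, every $T>0$ and all $x,x'\in(0,\infty)^n$,
\begin{equation}\label{eq:monotone}
\ip{x'-x}{\bV_T(x)-\bV_T(x')}\ \ge\ \Theta\big(\ip{x'}{\bV_T(x)}\big)\ \ge\ 0 .
\end{equation}
\end{theorem}

The left side of \eqref{eq:monotone} equals $\ip{x'}{\bV_T(x)}+\ip{x}{\bV_T(x')}-2$, which gives the following reading.

\begin{biology}{ of Theorem~\ref{thm:monotone}}
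Take two spatial arrangements of a population. Measure the contribution to the future of a small group arranged in the first way within a population arranged in the second way, and then reverse the roles. On a scale where a representative sample of the population contributes one, the two contributions average at least one. This holds on every landscape and whatever the environment does next.
\end{biology}

\subsection{Movement between equivalent patches}

\begin{corollary}\label{cor:gain}
Under the hypotheses of Theorem~\ref{thm:monotone}, let $Q$ be an exchange matrix. For all $T>0$ and $x\in(0,\infty)^n$,
\begin{equation}\label{eq:gain}
\begin{split}
\E\ip{Qx}{\bV_T(x)}
&=\frac12\sum_gq_g\,\E\ip{P_gx-x}{\bV_T(x)-\bV_T(P_gx)}\\
&\ge\frac12\sum_gq_g\,\E\,\Theta\big(\ip{P_gx}{\bV_T(x)}\big)\ \ge\ 0 .
\end{split}
\end{equation}
\end{corollary}

\begin{proof}
Put $R_g=\ip{P_gx}{\bV_T(x)}$, so that $0\le R_g\le\max_i(P_gx)_i/x_i$. Relabeling the patches by $g$ preserves \eqref{eq:single} and the law of $\bE$. Hence $\bV_T(P_gx)$ has the law of $P_g\bV_T(x)$, and $\ip{x}{\bV_T(P_gx)}$ has the law of $R_{g^{-1}}$. Since $q_g=q_{g^{-1}}$,
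\[
\E\ip{Qx}{\bV_T(x)}=\sum_gq_g(\E R_g-1)=\frac12\sum_gq_g\big(\E R_g+\E R_{g^{-1}}-2\big).
\]
This is the equality in \eqref{eq:gain}. The inequality is Theorem~\ref{thm:monotone} with $x'=P_gx$.
\end{proof}

Inequality \eqref{eq:gain} holds at every state $x$. This is why we never need to know the stationary law of the resident.

\section{Competition between dispersal rates}\label{S:exclusion}

In our main result, $\delta_k$ is the dispersal rate of type $k$ and $\gamma\delta_k$ is the mortality it suffers from dispersing. The community need only be close to a landscape with symmetries. The proof is in Appendix~\ref{apx:exclusion}.

\begin{theorem}\label{thm:exclusion}
Assume \textup{(C)}, and let $Q$ be an exchange matrix for the landscape $(\mu,f,\Sigma,D)$. There are constants $\eta,c>0$ with the following property. Consider a community \eqref{eq:community} with any number $N\ge2$ of types, in which
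\[
D_k=D'+\delta_kQ,\qquad \mu^{(k)}=\mu'-\gamma\delta_k\bone,\qquad \delta_1<\dots<\delta_N,\qquad 0\le\gamma\le c,
\]
for some matrix $D'$ and vector $\mu'$. Suppose that $\|D_k^T-D^T\|+|\mu^{(k)}-\mu|\le\eta$ for all $k$. If $\bU_0\ne0$ and $\bX^{(N)}_0\ne0$, then almost surely
\begin{equation}\label{eq:exclusion}
\limsup_{t\to\infty}\frac1t\log\frac{|\bX^{(k)}_t|}{|\bX^{(N)}_t|}\le-c\,(\delta_N-\delta_k)\qquad\text{for all }k<N.
\end{equation}
If $N\in\mathcal C$, then almost surely $\bX^{(k)}_t\to0$ exponentially fast for all $k<N$. If in addition $\chi(\mu^{(N)},D_N)>0$, then $\limsup_{t\to\infty}|\bX^{(N)}_t|>0$ almost surely.
\end{theorem}

\begin{corollary}\label{cor:ess}
Consider a homogeneous landscape satisfying \textup{(C)}, and types with $\mu^{(k)}=\mu$ and $D_k=\delta_kQ$. For every compact interval $J\subset(0,\infty)$ there are $\eta,c>0$ such that the conclusions of Theorem~\ref{thm:exclusion} hold whenever $\delta_1<\dots<\delta_N$ lie in $J$ and $\delta_N-\delta_1\le\eta$. In particular, for every resident rate $\delta>0$ and every $\delta'$ close enough to $\delta$, the abundance of a rare mutant with rate $\delta'$, relative to that of the resident, grows exponentially if $\delta'>\delta$ and decays exponentially if $\delta'<\delta$.
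\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:exclusion} with $D=\delta Q$, $D'=0$ and $\gamma=0$. Each $\delta>0$ lies in an open interval of rates on which its conclusions hold. Cover $J$ by finitely many such intervals, and take $\eta$ smaller than a Lebesgue number of the cover. For the last assertion take $N=2$ and let $\mathcal C$ consist of the resident.
\end{proof}

\begin{biology}{ of Theorem~\ref{thm:exclusion} and Corollary~\ref{cor:ess}}
On a homogeneous landscape, unpredictable fluctuations select for faster dispersal at every dispersal rate. This is so for weak or strong noise, for weak or strong competition, and for any spatial correlations that leave the noise nondegenerate. Slightly faster types take over completely, so evolution by small mutations only ever raises the dispersal rate.
\end{biology}

\begin{example}[Patches of unequal quality]
Start from a homogeneous landscape and a rate $\delta$, and replace $\mu$ by a nonconstant vector $\mu'$ close to it. Without noise, the reduction principle favors slower dispersal. With noise, Theorem~\ref{thm:exclusion} shows that the fastest type near $\delta$ wins, even if dispersal carries a small cost.

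Some restriction on the heterogeneity is necessary. For a fully connected network in which the $\mu_i$ vary enough, the expansion in \citet[Section~5]{evans-13} gives rates $\delta_1<\delta_2$ with $\chi(\mu,\delta_1Q)>\chi(\mu,\delta_2Q)$. After adding a constant to $\mu$, the first growth rate is positive and the second is negative. Under logistic competition the faster type then dies out, while the slower one does not.
\end{example}

\section{Mutations of arbitrary size}\label{S:gompertz}

Theorem~\ref{thm:exclusion} requires nearby rates because the reproductive value in Corollary~\ref{cor:gain} is that of a neutral individual. Under (G) the reproductive value is also the gradient of a potential. We can evaluate this potential at the mutant's own spatial distribution, and the restriction disappears. The next theorem is proved in Appendix~\ref{apx:gompertz}.

\begin{theorem}\label{thm:gompertz}
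Assume \textup{(G)}, let $Q$ be an exchange matrix for the landscape, and let $\varepsilon>0$ be arbitrary. Let $\bX$ solve \eqref{eq:single}, and let $\bZ$ be a rare mutant with dispersal matrix $D+\varepsilon Q$:
\[
d\bZ_t=\diag(\bZ_t)\big((\mu-\kappa\log\bX_t)\,dt+d\bE_t\big)+(D+\varepsilon Q)^T\bZ_t\,dt .
\]
There is a constant $\Lambda>0$ such that, for all $\bX_0\in(0,\infty)^n$ and all nonzero $\bZ_0\ge0$,
\[
\lim_{t\to\infty}\frac1t\log|\bX_t|=0\qquad\text{and}\qquad\lim_{t\to\infty}\frac1t\log|\bZ_t|=\Lambda\qquad\text{almost surely.}
\]
\end{theorem}

\begin{biology}{ of Theorem~\ref{thm:gompertz}}
On a homogeneous landscape with Gompertz density dependence, every resident is invaded by every faster mutant. No condition is needed on the two rates, the number of patches, the intensity of the noise or the strength of competition.
\end{biology}

\section{Discussion}\label{S:discussion}

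Theorem~\ref{thm:exclusion} is a stochastic counterpart of the results of \citet{hastings-83} and \citet{cantrell-lam-21}, with the outcome reversed. In their setting, density tracks permanent differences in quality, and dispersal moves individuals away from places of high reproductive value. On a homogeneous landscape, density records past luck that says nothing about future noise. It does predict future crowding, and it determines how much of the population's risk is concentrated in one place. Theorem~\ref{thm:monotone} shows that the combined effect of crowding and shared risk has a definite sign.

The proofs use several earlier ideas. Representing extra dispersal by symmetries of the environment follows \citet{junk-20}. The computation in Appendix~\ref{apx:monotone} uses the quadratic case of the general relative entropy identity of \citet{michel-05}. The weights in that identity are the distribution of an ancestral lineage, whose connection with reproductive value is described by \citet{etheridge-24}. Comparing nearby rates through the linear equation in the realized environment is the strategy of \citet{cantrell-lam-21}. Inequality \eqref{eq:monotone} has the form of the monotonicity condition of \citet{lasry-lions-07} for mean field games, although here it is a consequence of the dynamics. To our knowledge, this inequality and the selection theorems drawn from it are new.

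Several questions remain. We have not shown that the faster type wins for \emph{all} pairs of rates. Under (C) our result concerns nearby rates, and the constant $\eta$, which comes from a compactness argument, is not explicit. Under (G) we prove that every faster mutant invades, but not that it eliminates the resident. Can widely different rates coexist on a homogeneous landscape? Does Theorem~\ref{thm:gompertz} hold for logistic competition? Finally, Theorem~\ref{thm:monotone} allows any environment, whereas Corollary~\ref{cor:gain} uses the fact that future noise is symmetric given the past. How much temporal autocorrelation can be added before selection changes direction?

\appendix

\section{Proof of Theorem~\ref{thm:monotone}}\label{apx:monotone}

\step{Pathwise solutions}
Put $A=\diag(\mu)+D^T$, $\omega_t=\bE_t-\frac t2(\sigma_{11},\dots,\sigma_{nn})^T$ and $\Omega_t=\diag(e^{\omega_t})$. By It\^o's formula, $d\bZ_t=B_t\bZ_t\,dt+\diag(\bZ_t)\,d\bE_t$ holds if and only if $\tilde\bZ_t=\Omega_t^{-1}\bZ_t$ solves
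\[
\frac{d}{dt}\tilde\bZ_t=\Omega_t^{-1}B_t\Omega_t\tilde\bZ_t .
\]
This substitution turns each of our equations into an ordinary differential equation whose right side is continuous in time and continuously differentiable in the state. We use these equations to define the solutions for every continuous path $\omega$ with $\omega_0=0$.

If $f\ge0$, the solutions are bounded by those of the equations with $f=0$, so they exist for all time. Under (G), global existence follows by considering the largest and smallest coordinates in \eqref{eq:log} below. The solutions in the new variables are continuously differentiable in the initial time and state, and continuous in $\omega$ for uniform convergence on compact intervals. Since $D$ is irreducible, $M_{s,t}$ has positive entries for $s<t$.

The factors $e^{\pm\omega_t}$ cancel in the quotient of two solutions, and in the product of a solution with $M_{t,T}^T\bone$. Such expressions are therefore continuously differentiable in $t$, and their derivatives can be computed as if the noise were absent.

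\step{Derivative along a segment}
Fix $\omega$ and $T$. Put $a=x'-x$, $x_\theta=x+\theta a$ and
\[
\psi(\theta)=\ip{a}{\bV_T(x_\theta)},\qquad 0\le\theta\le1 .
\]
The left side of \eqref{eq:monotone} is $\psi(0)-\psi(1)$. Fix $\theta$, and let $\bX$ and $M$ correspond to the initial state $x_\theta$. Put
\[
\bZ_t=M_{0,t}a,\qquad \bW_t=\partial_\theta\bX_t,\qquad r_t=\frac{\bZ_t}{\bX_t},\qquad\rho_t=\frac{\bW_t}{\bX_t},\qquad b_t=\bX_tf'(\bX_t)\ge0 .
\]
The vector $\bW$ starts at $a$ and solves \eqref{eq:marker} with the additional drift $-b_t\bW_t$. For $j\ne i$ let $K_{ij}(t)=D_{ji}X^j_t/X^i_t\ge0$, and write $(K\varphi)_i=\sum_{j\ne i}K_{ij}(\varphi_j-\varphi_i)$. The quotient rule gives
\begin{equation}\label{eq:ratios}
\dot r=Kr,\qquad\dot\rho=K\rho-b\rho,\qquad r_0=\rho_0=a/x_\theta .
\end{equation}

Define the probability vector $\pi_t=\bX_t\,(M_{t,T}^T\bone)/|\bX_T|$, and write $\pi_t[\varphi]=\sum_i\pi_t^i\varphi_i$. The product rule gives $\dot\pi^i=\sum_{j\ne i}(\pi^iK_{ij}-\pi^jK_{ji})$. Hence, for any differentiable $\varphi_t\in\R^n$,
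\begin{equation}\label{eq:average}
\frac d{dt}\pi_t[\varphi_t]=\pi_t[\dot\varphi_t-K\varphi_t].
\end{equation}

We have $\psi(\theta)=\ip{\bone}{\bZ_T}/|\bX_T|=\pi_T[r_T]$ and $\partial_\theta\log|\bX_T|=\pi_T[\rho_T]$. By variation of constants,
\[
\partial_\theta\bZ_T=-\int_0^TM_{t,T}\big(f'(\bX_t)\bW_t\bZ_t\big)\,dt .
\]
Therefore
\begin{equation}\label{eq:psiprime}
-\psi'(\theta)=\int_0^T\pi_t[b_t\rho_tr_t]\,dt+\pi_T[r_T]\,\pi_T[\rho_T].
\end{equation}

\step{The sign of the derivative}
Neither term in \eqref{eq:psiprime} has an evident sign. Consider the difference $u=r-\rho$. By \eqref{eq:ratios}, $\dot u=Ku+b\rho$ and $u_0=0$. By \eqref{eq:average},
\[
\frac d{dt}\pi_t[u^2]=2\pi_t[b\rho u]-\sum_i\sum_{j\ne i}\pi_t^iK_{ij}(u_j-u_i)^2\le2\pi_t[b\rho u].
\]
Integrating and using Jensen's inequality,
\[
\int_0^T\pi_t[b\rho u]\,dt\ge\tfrac12\pi_T[u_T^2]\ge\tfrac12\big(\pi_T[r_T]-\pi_T[\rho_T]\big)^2 .
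\]
Substitute $r=\rho+u$ in the integral in \eqref{eq:psiprime}. The terms $\pi_T[r_T]\pi_T[\rho_T]$ cancel, and after dropping $\frac12\pi_T[\rho_T]^2$ we obtain
\begin{equation}\label{eq:riccati}
-\psi'(\theta)\ \ge\ \tfrac12\psi(\theta)^2+\int_0^T\pi_t[b_t\rho_t^2]\,dt\ \ge\ \tfrac12\psi(\theta)^2 .
\end{equation}

Let $R=\ip{x'}{\bV_T(x)}>0$, so that $\psi(0)=R-1>-1$. The solution of $\phi'=-\phi^2/2$ with $\phi(0)=R-1$ is $\phi(\theta)=(R-1)/(1+\theta(R-1)/2)$, and it is finite on $[0,1]$. By comparison, $\psi(1)\le2(R-1)/(R+1)$. Hence
\[
\psi(0)-\psi(1)\ge(R-1)-\frac{2(R-1)}{R+1}=\Theta(R).
\]
\qed

\section{Proof of Theorem~\ref{thm:exclusion}}\label{apx:exclusion}

Put $A_k=\diag(\mu^{(k)})+D_k^T$, and call a community \emph{$\eta$-close} if $\|A_k-A\|\le\eta$ for all $k$. The communities in the theorem are $\eta$-close. We always take $\eta$ so small that every $D_k$ is irreducible. Let $M^{(k)}_{s,t}$ be the propagator of the equation for type $k$, with $\bU$ regarded as given, and put
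\[
G_{t,T}=\frac{\ip{\bone}{M^{(k)}_{t,T}Q\bX^{(N)}_t}}{\ip{\bone}{M^{(k)}_{t,T}\bX^{(N)}_t}}.
\]
Since $Q+\bar qI$ has nonnegative entries, $G_{t,T}\ge-\bar q$.

\begin{proposition}\label{prop:G}
There are $\eta,c>0$ such that in every $\eta$-close community with $\bU_0\ne0$ and $\bX^{(N)}_0\ne0$, and for every $k$,
\[
\liminf_{T\to\infty}\frac1T\int_0^TG_{t,T}\,dt\ge2c\qquad\text{almost surely.}
\]
\end{proposition}

We first prove the proposition, in four steps, and then deduce the theorem.

\step{Step 1: a bound on the total abundance}
By (C) there is $\beta>0$ such that $v(\mu_i-f_i(v))+2\beta v$ is bounded above for $v\ge0$ and all $i$. Take $\eta\le\beta$. Then $S_t=|\bU_t|$ satisfies
\[
dS_t\le(C_0-\beta S_t)\,dt+\ip{\bU_t}{d\bE_t},
\]
where $C_0$ does not depend on the community. In particular $\sup_t\E S_t<\infty$. Let $L_t=\log(1+S_t)$. By It\^o's formula,
\[
d(L_t^2)\le2\beta(C_1-L_t)\,dt+2L_t\,dm_t ,
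\]
where $C_1$ does not depend on the community and $m$ is a continuous martingale whose quadratic variation has a bounded derivative. Since $L_t^2\le S_t$, the martingale $\int_0^TL_t\,dm_t$ has variance $O(T)$. By Doob's inequality and the Borel--Cantelli lemma it is almost surely $o(T)$. Thus, almost surely,
\begin{equation}\label{eq:tight}
\limsup_{T\to\infty}\frac1T\int_0^T\log(1+S_t)\,dt\le C_1\qquad\text{and}\qquad\log(1+S_T)=O(\sqrt T).
\end{equation}

\step{Step 2: comparison with a neutral process}
Let $\mathcal X=[0,\infty)\times\Delta\times\Delta$. Given $\xi=(s,y,z)\in\mathcal X$, let $\hX$ solve \eqref{eq:single} with $\hX_0=y$ and with $f$ replaced by $f(s\,\cdot)$. Let $\hM$ be the corresponding propagator, and put
\[
\hat\xi_t=\bigg(s|\hX_t|,\ \frac{\hX_t}{|\hX_t|},\ \frac{\hM_{0,t}z}{|\hM_{0,t}z|}\bigg).
\]
This is a time-homogeneous Markov process on $\mathcal X$. For $s>0$ it describes a resident $s\hX$ together with a neutral marker, and for $s=0$ it describes the linear model. For compactly supported continuous $\varphi$ and integers $\ell\ge1$, define
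\[
\widehat P\varphi(\xi)=\E\varphi(\hat\xi_1),\qquad
h_\ell(\xi)=\E\bigg[\ell\wedge\min_i\frac{(\hM_{0,\ell}Qz)_i}{(\hM_{0,\ell}z)_i}\bigg].
\]
Both functions are bounded and continuous.

The corresponding quantities for the community are
\[
\xi_t=\bigg(S_t,\ \frac{\bU_t}{S_t},\ \frac{\bX^{(N)}_t}{|\bX^{(N)}_t|}\bigg),\qquad
H^\ell_t=\ell\wedge\min_i\frac{(M^{(k)}_{t,t+\ell}Q\bX^{(N)}_t)_i}{(M^{(k)}_{t,t+\ell}\bX^{(N)}_t)_i}\in[-\bar q,\ell].
\]
For $T\ge t+\ell$, the number $G_{t,T}$ is a weighted mean of the quotients in $H^\ell_t$. Hence
\begin{equation}\label{eq:GH}
G_{t,T}\ge H^\ell_t\qquad\text{for }T\ge t+\ell .
\end{equation}

We claim that for all $\varphi$, $\ell$ and $R>0$, in every $\eta$-close community,
\begin{equation}\label{eq:close}
\big|\E[\varphi(\xi_{t+1})\mid\F_t]-\widehat P\varphi(\xi_t)\big|+\big|\E[H^\ell_t\mid\F_t]-h_\ell(\xi_t)\big|\le e(\eta,R)+C\,1_{\{S_t>R\}},
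\end{equation}
where $e(\eta,R)\to0$ as $\eta\to0$. Here $e$ and $C$ depend on $\varphi$ and $\ell$, but not on the community.

By the Markov property and boundedness, it suffices to treat $t=0$ and $S_0\le R$. Take any sequence of $\eta$-close communities with $\eta\to0$ and $S_0\le R$, start $\hat\xi$ at $\xi_0$, and fix $\omega$. The process $\bU/S_0$ has the same initial value as $\hX$ and solves the same equation, apart from the drift
\[
S_0^{-1}\sum_{j\in\mathcal C}(A_j-A)\bX^{(j)}_t ,
\]
whose norm is at most $\eta S_t/S_0$. On $[0,\ell]$, both $S_t/S_0$ and $|\hX_t|$ are bounded by a constant depending only on $\omega$ and $\ell$, because $f\ge0$. Gronwall's inequality, applied in the variables of Appendix~\ref{apx:monotone}, shows that $\bU_t/S_0-\hX_t\to0$ uniformly on $[0,\ell]$. A second application shows that $M^{(k)}_{0,t}-\hM_{0,t}$ and $M^{(N)}_{0,t}-\hM_{0,t}$ tend to zero uniformly on $[0,\ell]$. The entries of $\hM_{0,1}$ and $\hM_{0,\ell}$ are bounded away from zero for $(s,y)\in[0,R]\times\Delta$, by compactness. Bounded convergence now gives \eqref{eq:close}.

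\step{Step 3: an invariant measure}
We use the following law of large numbers. If $\zeta_t$ is bounded, jointly measurable and $\F_{t+\ell}$-measurable, then almost surely
\begin{equation}\label{eq:lln}
\frac1T\int_0^T\big(\zeta_t-\E[\zeta_t\mid\F_t]\big)\,dt\to0 .
\end{equation}
Indeed, the integrands are uncorrelated at lags of $\ell$ or more, so the left side has variance $O(1/T)$. The Borel--Cantelli lemma gives convergence along the squares, and boundedness gives it along all $T$.

Suppose that Proposition~\ref{prop:G} is false. Then there are $\eta_m\to0$ and $\eta_m$-close communities, with choices of $k$ and of initial states, for which the lower limit is less than $1/m$ with positive probability. For each $m$, choose an outcome in this event for which \eqref{eq:tight} holds, and for which \eqref{eq:lln} holds for every $\zeta_t=H^\ell_t$ and for $\zeta_t=\varphi(\xi_{t+1})$ with $\varphi$ in a fixed countable dense set.

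Choose times $T\to\infty$ along which the lower limit is attained and the measures $T^{-1}\int_0^T\delta_{\xi_t}\,dt$ converge weakly to a probability measure $\Pi_m$ on $\mathcal X$. This is possible by \eqref{eq:tight}, which also gives $\int\log(1+s)\,d\Pi_m\le C_1$. From \eqref{eq:GH}, \eqref{eq:close} and \eqref{eq:lln},
\[
\Big|\int(\widehat P\varphi-\varphi)\,d\Pi_m\Big|\le e(\eta_m,R)+\frac{CC_1}{\log(1+R)},\qquad
\int h_\ell\,d\Pi_m\le\frac1m+e(\eta_m,R)+\frac{CC_1}{\log(1+R)} .
\]
The sequence $(\Pi_m)$ is tight. Let $\Pi$ be a limit point, and let $m\to\infty$ and then $R\to\infty$. We find that $\Pi$ is an invariant probability measure for the chain $(\hat\xi_j)_{j=0,1,\dots}$, and that
\begin{equation}\label{eq:nonpositive}
\int h_\ell\,d\Pi\le0\qquad\text{for all }\ell .
\end{equation}

\step{Step 4: the contradiction}
Let $\hat\xi_0=(s,y,z)$ have law $\Pi$ and be independent of the noise, so that $(\hat\xi_j)$ is stationary. Since $\hM_{0,1}$ has positive entries, $y$ and $z$ are almost surely positive vectors. For $a\in\R^n$ put $r_j(a)=\hM_{0,j}a/\hX_j$. Then
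\[
r_{j+1}(a)=\Gamma_jr_j(a),\qquad\Gamma_j=\diag(\hX_{j+1})^{-1}\hM_{j,j+1}\diag(\hX_j).
\]
The $\Gamma_j$ form a stationary sequence of stochastic matrices with positive entries. If $\alpha_j$ is the least entry of $\Gamma_j$, then $\sum_j\alpha_j=\infty$ almost surely by the ergodic theorem. Multiplication by $\Gamma_j$ does not lower the least coordinate of a vector or raise the greatest, and it shrinks their difference by the factor $1-\alpha_j$ at least. So almost surely, for all $a$,
\[
r_j(a)\to\lambda(a)\bone,\qquad\min_ir_j(a)_i\uparrow\lambda(a),\qquad\max_ir_j(a)_i\downarrow\lambda(a),
\]
for a random linear functional $\lambda$. Let $\widehat\bV_j(y)$ be the reproductive value for the landscape $(\mu,f(s\,\cdot),\Sigma,D)$. Since $\ip{a}{\widehat\bV_j(y)}$ is a weighted mean of the coordinates of $r_j(a)$, it also tends to $\lambda(a)$.

Take $a=z$. As $\lambda(z)>0$, the distance between the last two components of $\hat\xi_j$ tends to zero. By stationarity, $z=y$ almost surely. Monotone convergence in \eqref{eq:nonpositive} now gives
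\[
\E\lambda(Qy)\le0 .
\]
On the other hand, Corollary~\ref{cor:gain} applies to the landscape $(\mu,f(s\,\cdot),\Sigma,D)$ for every $s\ge0$. Let $T=j\to\infty$ in \eqref{eq:gain}, using bounded convergence for fixed $(s,y)$, and then integrate with respect to $\Pi$. This gives
\[
\E\lambda(Qy)\ge\frac12\sum_gq_g\,\E\,\Theta(\lambda(P_gy)).
\]
Fix $g$ with $q_g>0$. The last two displays force $\lambda(P_gy)=1$ almost surely. By stationarity the same holds for the process started at time $1$. Because the greatest coordinate decreases to the limit, it follows that
\begin{equation}\label{eq:impossible}
\max_j\frac{(\hM_{1,3}P_g\hX_1)_j}{(\hX_3)_j}\ge1\qquad\text{almost surely.}
\end{equation}

We show that \eqref{eq:impossible} fails with positive probability for every $s\ge0$ and every positive $y$. Choose a patch $i$ with $g(i)\ne i$. For a large number $p$, consider the path on $[0,3]$ with $\omega^i_t=0$ and $\omega^j_t=-p\min(t,2)$ for $j\ne i$. Since $\dot\omega\le0$ and $f\ge0$, the process $\hX$ is bounded on $[0,3]$ uniformly in $p$, and hence so is $f(s\hX)$. Let $(J_v)$ be the Markov chain with generator $D$. The Feynman--Kac formula reads
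\[
(\hM_{t,t+1})_{j'j}=\E\bigg[\exp\int_t^{t+1}\big(\mu-f(s\hX_v)+\dot\omega_v\big)_{J_v}\,dv\ ;\ J_{t+1}=j'\ \bigg|\ J_t=j\bigg].
\]
For $t=0$ and $t=1$, the contribution of the paths that spend positive time outside $i$ tends to zero as $p\to\infty$, by dominated convergence. Therefore
\[
\hM_{0,1}=c_1e_ie_i^T+o(1),\qquad\hM_{1,2}=c_2e_ie_i^T+o(1),
\]
where $c_1$ and $c_2$ stay between positive constants. The entries of $\hM_{2,3}$ also stay between positive constants. So the coordinates of $\hX_3$ are bounded away from zero, while
\[
\hM_{1,2}P_g\hX_1=c_1c_2\,y_i\,e_ie_i^Te_{g(i)}+o(1)=o(1).
\]
The maximum in \eqref{eq:impossible} is thus less than $1/2$ for large $p$. By continuity this remains true in a uniform neighborhood of the chosen path. That neighborhood has positive probability because $\Sigma$ is nonsingular. This contradiction proves Proposition~\ref{prop:G}.

\step{Completion of the proof}
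Take $\eta$ and $c$ from Proposition~\ref{prop:G}. We may assume that $\bX^{(k)}_0\ne0$. By restarting at time $1$, we may also assume that $\bX^{(N)}_0\ge\alpha\bX^{(k)}_0$ for some $\alpha>0$. Since $A_N-A_k=(\delta_N-\delta_k)(Q-\gamma I)$,
\[
\frac d{dt}\log\ip{\bone}{M^{(k)}_{t,T}\bX^{(N)}_t}=(\delta_N-\delta_k)(G_{t,T}-\gamma).
\]
The inner product equals $|\bX^{(N)}_T|$ at $t=T$, and it is at least $\alpha|\bX^{(k)}_T|$ at $t=0$. Hence
\[
\log\frac{|\bX^{(N)}_T|}{|\bX^{(k)}_T|}\ge\log\alpha+(\delta_N-\delta_k)\int_0^T(G_{t,T}-\gamma)\,dt .
\]
Proposition~\ref{prop:G} and $\gamma\le c$ give \eqref{eq:exclusion}.

If $N\in\mathcal C$, then $|\bX^{(N)}_t|\le S_t$, so \eqref{eq:tight} and \eqref{eq:exclusion} show that the other types decay exponentially. Suppose also that $\chi(\mu^{(N)},D_N)>0$. By comparison, $\bX^{(N)}_t$ is at least $\exp(-\int_0^t\max_if_i(U^i_v)\,dv)$ times the solution of its equation with $f=0$. On the event that $\bX^{(N)}_t\to0$ we have $f(\bU_t)\to0$, and so $\liminf t^{-1}\log|\bX^{(N)}_t|\ge\chi(\mu^{(N)},D_N)>0$. That event therefore has probability zero. \qed

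\section{Proof of Theorem~\ref{thm:gompertz}}\label{apx:gompertz}

Let $\mathcal S_{s,t}(x)$ be the solution of \eqref{eq:single} at time $t$ when started from $x$ at time $s$. Under (G), the vector $v_t=\log\bX_t-\omega_t$ solves
\begin{equation}\label{eq:log}
\dot v_i=\mu_i+D_{ii}-\kappa(v_i+\omega_i)+\sum_{j\ne i}D_{ji}\,e^{v_j+\omega_j-v_i-\omega_i}.
\end{equation}
The right side is convex in $v$ and nondecreasing in $v_j$ for $j\ne i$. So the comparison principle for cooperative systems applies, and a convex combination of two solutions is a supersolution. It follows that each coordinate of $h\mapsto\log\mathcal S_{s,t}(e^h)$ is nondecreasing and convex. Moreover, adding a constant $\alpha$ to all coordinates of $h$ adds $\alpha e^{-\kappa(t-s)}$ to all coordinates of the image. Consequently
\begin{equation}\label{eq:contraction}
\|\log\mathcal S_{s,t}(x)-\log\mathcal S_{s,t}(x')\|_\infty\le e^{-\kappa(t-s)}\|\log x-\log x'\|_\infty .
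\end{equation}

\step{Existence of the invasion rate}
It\^o's formula gives, for a constant $C$,
\[
d\log X^i_t\ge(-C-\kappa\log X^i_t)\,dt+dE^i_t,\qquad
d\log|\bX_t|\le(C-\kappa\log|\bX_t|)\,dt+\frac{\ip{\bX_t}{d\bE_t}}{|\bX_t|}.
\]
The second inequality uses $-\sum_iy_i\log y_i\le\log n$ for $y\in\Delta$. Hence $\sup_{t\le1}\|\log\mathcal S_{0,t}(\bone)\|_\infty$ is integrable. Extend the noise to negative times. By \eqref{eq:contraction}, $\log\mathcal S_{-m,t}(\bone)$ converges almost surely and in $L^1$ as $m\to\infty$. The limit defines a stationary solution $\bX^*$ that is a function of the past noise increments, and $\sup_{0\le t\le1}\|\log\bX^*_t\|_\infty$ is integrable. In particular $t^{-1}\log|\bX^*_t|\to0$ almost surely.

By \eqref{eq:contraction}, replacing $\bX$ by $\bX^*$ changes $\log|\bX_t|$ and $\log|\bZ_t|$ by amounts that are bounded in $t$. We may therefore take $\bX=\bX^*$. Let $M^Z_{s,t}$ be the mutant's propagator. With $y_t=\bZ_t/|\bZ_t|$,
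\[
d\log|\bZ_t|=\big(\ip{y_t}{\mu-\kappa\log\bX_t}-\tfrac12\ip{y_t}{\Sigma y_t}\big)\,dt+\ip{y_t}{d\bE_t}.
\]
Thus $\max_i\sup_{0\le t\le1}\big|\log|M^Z_{0,t}e_i|\big|$ is integrable. The array $\log|M^Z_{j,m}\bone|$, for integers $j<m$, is stationary, ergodic and subadditive, with expectations of order at most $m-j$ in absolute value. By the subadditive ergodic theorem \citep{kingman-68}, $m^{-1}\log|M^Z_{0,m}\bone|$ converges almost surely and in $L^1$ to a finite constant $\Lambda$.

The integrable bound just given extends the almost sure convergence to real times. Since $\bZ_1$ has positive entries, $t^{-1}\log|\bZ_t|\to\Lambda$ for every nonzero $\bZ_0\ge0$. From now on take $\bZ_0=\bX_0$. As $\log\bX_0$ is integrable and $\bX$ is stationary,
\begin{equation}\label{eq:Lambda}
\Lambda=\lim_{T\to\infty}\frac1T\,\E\log\frac{|\bZ_T|}{|\bX_T|}\qquad\text{along the integers.}
\end{equation}

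\step{A potential for the reproductive value}
Fix $T$ and the noise path, and define
\[
\Phi_t(x)=e^{\kappa(T-t)}\log|\mathcal S_{t,T}(x)|,\qquad 0\le t\le T .
\]
Let $\bV_{t,T}(x)$ be the reproductive value, with final time $T$, of a population that follows \eqref{eq:single} from the state $x$ at time $t$. Under (G), the coefficient $b$ in \eqref{eq:ratios} equals the constant $\kappa$. The derivative of $\mathcal S_{t,T}$ is therefore $e^{-\kappa(T-t)}$ times the neutral propagator, and so
\[
\nabla\Phi_t(x)=\bV_{t,T}(x).
\]
The function $h\mapsto\log\sum_ie^{h_i}$ is convex and increasing, so $h\mapsto\Phi_t(e^h)$ is convex. Its tangent plane at $\log z$ gives
\begin{equation}\label{eq:convex}
\ip{\bV_{t,T}(z)}{z(\log z-\log x)}\ge\Phi_t(z)-\Phi_t(x)\qquad\text{for all }x,z\in(0,\infty)^n.
\end{equation}

Along any solution of \eqref{eq:single}, and in particular along $\bX$, the definition of $\Phi_t$ shows that
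\[
\frac d{dt}\Phi_t(\bX_t)=-\kappa\Phi_t(\bX_t).
\]
The mutant solves \eqref{eq:single} with the additional drift $\kappa\bZ_t(\log\bZ_t-\log\bX_t)+\varepsilon Q\bZ_t$. The chain rule in the variables of Appendix~\ref{apx:monotone}, together with \eqref{eq:convex}, gives
\[
\begin{split}
\frac d{dt}\Phi_t(\bZ_t)&=-\kappa\Phi_t(\bZ_t)+\ip{\bV_{t,T}(\bZ_t)}{\kappa\bZ_t(\log\bZ_t-\log\bX_t)+\varepsilon Q\bZ_t}\\
&\ge-\kappa\Phi_t(\bX_t)+\varepsilon\ip{Q\bZ_t}{\bV_{t,T}(\bZ_t)}.
\end{split}
\]
Subtract and integrate, using $\bZ_0=\bX_0$ and $\Phi_T(x)=\log|x|$:
\begin{equation}\label{eq:potential}
\log\frac{|\bZ_T|}{|\bX_T|}\ge\varepsilon\int_0^T\ip{Q\bZ_t}{\bV_{t,T}(\bZ_t)}\,dt .
\end{equation}
The integrand is at least $-\bar q$. The state $\bZ_t$ is $\F_t$-measurable, while the map $\bV_{t,T}(\cdot)$ depends only on the noise increments after $t$. By Corollary~\ref{cor:gain}, the integrand has nonnegative conditional expectation given $\F_t$. This already shows that $\Lambda\ge0$.

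\step{Strict positivity}
Fix $g$ with $q_g>0$. For a positive vector $x\in\Delta$, use the notation of Appendix~\ref{apx:monotone} with $x'=P_gx$. In this paragraph $\bX$, $M$ and $\rho$ therefore refer to the initial state $x_\theta$. Let $\vartheta_t>0$ be the ratio of the least to the greatest entry of $M_{t,2}$. For $t\le1$ and $T\ge2$ we have $M_{t,T}^T\bone=M_{t,2}^TM_{2,T}^T\bone$, so any two coordinates of this vector have ratio at least $\vartheta_t$. Hence $\pi^i_t\ge\vartheta_tX^i_t/|\bX_t|$. By \eqref{eq:gain} and \eqref{eq:riccati}, for all $T\ge2$,
\[
\E\ip{Qx}{\bV_T(x)}\ \ge\ w(x):=\frac{\kappa q_g}2\,\E\int_0^1\!\!\int_0^1\vartheta_t\sum_i\frac{X^i_t}{|\bX_t|}(\rho^i_t)^2\,dt\,d\theta .
\]
The function $w$ does not depend on $T$. It is lower semicontinuous by Fatou's lemma, and it is positive whenever $P_gx\ne x$, because then $\rho_0\ne0$. Multiplying $x$ by a positive scalar multiplies the solution and the propagator by scalar functions of time, so it leaves $\ip{Qx}{\bV_T(x)}$ unchanged.

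Now return to the resident and the mutant. For initial states $(x,z)\in(0,\infty)^n\times\Delta$, put
\[
\bar w(x,z)=\E^{x,z}\int_1^2w(\bZ_t/|\bZ_t|)\,dt .
\]
This function is also lower semicontinuous by Fatou's lemma. If $g(i)\ne i$, then $\log(Z^i_t/Z^{g(i)}_t)$ has positive quadratic variation on $[1,2]$, since $\Sigma$ is nonsingular. So almost surely $P_g\bZ_t\ne\bZ_t$ on a subinterval of $[1,2]$, and $\bar w(x,z)>0$.

Choose a compact set $\mathcal K\subset(0,\infty)^n$ that contains the stationary resident $\bX_0$ with probability at least $1/2$. Then $\bar w\ge w_0$ on $\mathcal K\times\Delta$ for some $w_0>0$. Take expectations in \eqref{eq:potential} and apply the Markov property at the times $0,1,\dots,T-4$. For integers $T\ge4$ this gives
\[
\E\log\frac{|\bZ_T|}{|\bX_T|}\ge\varepsilon\int_1^{T-2}\E\,w(\bZ_t/|\bZ_t|)\,dt\ge\frac{\varepsilon w_0}2\,(T-3).
\]
By \eqref{eq:Lambda}, $\Lambda\ge\varepsilon w_0/2>0$. \qed

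\end{document}
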